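\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\dimE}{\dim_{\mathrm E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}

\title[Maximal dimension of intrinsic regular surfaces]{The maximal Euclidean dimension of intrinsic regular surfaces in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

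\begin{document}

\begin{abstract}
In every noncommutative Carnot group and in every codimension, we compute the largest Euclidean Hausdorff dimension of a co-horizontal surface of class $C^{\ell,\alpha}_\rH$, for all $\ell\ge1$ and $0\le\alpha\le1$. For hypersurfaces in a group of topological dimension $q$ and step $s>\ell+\alpha$, the maximum is $q-\frac{\ell+\alpha}{s}$. In this dimension the Hausdorff measure of the hypersurface is always locally finite. It vanishes if $\alpha=0$, and it can be positive if $0<\alpha<1$. These results answer two questions of Magnani and Mirmina, who found the maximal dimension for $C^{1,\alpha}_\rH$ hypersurfaces in step $2$. We also show that $C^{\ell,\alpha}_\rH$ regularity forces Euclidean rectifiability exactly when $\ell+\alpha\ge s$. In particular, every Carnot group of step at least $3$ contains unrectifiable $C^{1,1}_\rH$ hypersurfaces.
\end{abstract}

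\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Franchi, Serapioni and Serra Cassano \cite{FSSC}, rectifiability in Carnot groups has been modelled on noncritical level sets of functions with continuous horizontal gradient. Such functions are controlled only indirectly along the higher layers, and their level sets can be Euclidean fractals. Kirchheim and Serra Cassano \cite{KSC} showed this by producing a $C^1_\rH$ surface of Euclidean Hausdorff dimension $5/2$ in the Heisenberg group $\mathbb H^1$.

Magnani and Mirmina recently carried this phenomenon over to all Carnot groups. Throughout the paper, $\G$ is a Carnot group of step $s\ge2$, its layers have dimensions $m=n_1,n_2,\dots,n_s$, and $q=n_1+\dots+n_s$. The symbols $\dimE$ and $\HH^t$ always refer to the Euclidean distance in exponential coordinates. Co-horizontal surfaces are recalled in Definition~\ref{def:surface}.

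\begin{theorem}[Magnani and Mirmina, \cite{MM}]\label{thm:MM}
For $0\le\alpha<1$ and $1\le k\le m$, some $C^{1,\alpha}_\rH$ co-horizontal surface $S\subset\G$ of codimension $k$ has $\dimE S\ge q-k+\frac{1-\alpha}2$. If $s=2$ and $k=1$, no larger dimension is possible.
\end{theorem}

They pose two problems. The first is to find the maximal dimension in higher step and in higher codimension. The second is to decide whether a $C^{1,\alpha}_\rH$ hypersurface in step $2$ can have positive Hausdorff measure in the critical dimension $q-\frac{1+\alpha}2$; they prove that it cannot when $\alpha=0$. We solve both problems, and we allow any order of intrinsic smoothness.

For $1\le k\le m$ and $\beta\ge1$, set
\begin{equation}\label{eq:D}
D(k,\beta)=q-\max_{\lambda\ge\beta}\ \frac1\lambda\Big(k\beta-\sum_{j>\lambda}(j-\lambda)\,n_j\Big).
\end{equation}
The maximum is evaluated in Lemma~\ref{lem:kappa}. The following theorem solves the first problem.

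\begin{theorem}\label{thm:dim}
Let $1\le k\le m$, let $\ell\ge1$ be an integer and let $0\le\alpha\le1$. Every $C^{\ell,\alpha}_\rH$ co-horizontal surface $S\subset\G$ of codimension $k$ satisfies
\[
\dimE S\le D(k,\ell+\alpha),
\]
and equality holds for some such surface.
\end{theorem}

The formula is simplest when the last layer is large compared with the codimension:
\begin{equation}\label{eq:top}
D(k,\beta)=q-\frac{k\beta}{s}\qquad\text{if }\beta<s\text{ and }k\beta<sn_s.
\end{equation}
Thus the maximal dimension of a $C^{1,\alpha}_\rH$ hypersurface is $q-\frac{1+\alpha}s$. In $\mathbb H^n$ and for $k\ge2$ one finds instead $D(k,1+\alpha)=2n-k+\frac2{1+\alpha}$. By Lemma~\ref{lem:kappa}, $D(k,1+\alpha)$ is strictly larger than the bound of Theorem~\ref{thm:MM} in every case except $s=2$, $k=1$.

The surfaces of \cite{KSC,MM} are obtained by Whitney extension from a set that oscillates along one direction of degree $2$. Ours are level sets of a random sum of bumps adapted to the group, so they oscillate along all layers at once. Random sums of this kind were used to study dimension distortion by Kaufman \cite{Kau} and, in Heisenberg groups, by Balogh, Tyson and Wildrick \cite{BTWi}. We estimate the level sets by the classical energy method, see \cite{Kah}, and also \cite{ABK} for prevalent H\"older functions of one variable. Formula \eqref{eq:D} has the same form as the dimension of level sets of anisotropic Gaussian fields on $\R^q$, see \cite{Xiao}.

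The upper bound refines, by means of Taylor polynomials, the covering argument behind the dimension comparison theorem of Balogh, Tyson and Warhurst \cite{BTWa}. For $C^1_\rH$ surfaces it already follows from that theorem, because Kozhevnikov \cite{KozT} computed their intrinsic dimension. We use no graph parametrization, since none need exist for $k>1$. The basic example without one is that of vertical curves in $\mathbb H^1$. Their roughness and their H\"older parametrizations were studied in \cite{Koz,MST}, and we claim no novelty for that special case.

Theorem~\ref{thm:dim} locates the threshold for Euclidean rectifiability.

\begin{cor}\label{cor:rect}
Let $1\le k\le m$. If $\ell+\alpha\ge s$, every $C^{\ell,\alpha}_\rH$ co-horizontal surface of codimension $k$ is locally a Euclidean Lipschitz graph over $\R^{q-k}$. If $\ell+\alpha<s$, some such surface is not Euclidean $(q-k)$-rectifiable.
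\end{cor}

So the rectifiability of $C^{1,1}_\rH$ hypersurfaces, proved in \cite{MM} for step $2$, fails in every group of higher step. In the four-dimensional Engel group, for instance, such a hypersurface can have dimension $10/3$. Idu and Maiale \cite[Section~5.4]{IM} observe that surfaces of order $\ell\ge s$ are Euclidean $C^1$ submanifolds, and leave open whether this order is needed when $s>2$. Corollary~\ref{cor:rect} and Remark~\ref{rem:corner} show that it is.

Our second main result concerns the measure in the critical dimension.

\begin{theorem}\label{thm:measure}
Let $1\le k\le m$, $\beta=\ell+\alpha<s$ and $D=D(k,\beta)$. The following statements hold for $C^{\ell,\alpha}_\rH$ co-horizontal surfaces $S\subset\G$ of codimension $k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\beta>1$ or $k=1$, then $\HH^D$ is finite on compact subsets of every $S$.
\item If in addition $\alpha=0$, then $\HH^D(S)=0$ for every $S$.
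\item If $0<\alpha<1$ and $k\beta<sn_s$, then $0<\HH^D(S)<\infty$ for some $S$. For $k=1$ one can also require that all nonempty relatively open subsets of $S$ have positive measure.
\end{enumerate}
\end{theorem}

The condition $k\beta<sn_s$ is automatic when $k\le n_s$, hence for all hypersurfaces. Therefore the second problem of \cite{MM} has an affirmative answer for every $0<\alpha<1$, and so does its analogue in every step.

The energy method does not reach the critical exponent, and (iii) needs a different argument. On the real line, the corresponding problem for H\"older functions was solved by Rajala with an explicit construction by nested rectangles, which is described in \cite[Section~6]{MM}. Here the values of one function must be evenly distributed on all cosets of the last layer, at all scales, without losing horizontal regularity. We obtain such a function as a limit of small perturbations. Each perturbation is selected by the Lov\'asz local lemma, using a moment estimate in the spirit of Berman's local nondeterminism \cite{Ber}. The local lemma was applied to multiscale sums in a different problem by Naor and Neiman \cite{NN}.

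Theorem~\ref{thm:dim} has no exceptional cases, but Theorem~\ref{thm:measure} leaves some. For $\beta<s$, we do not decide whether the critical measure can be positive when $\alpha=1$, or when $\alpha>0$ and $k\beta\ge sn_s$. We also make no claim on this measure when $\beta=1$ and $k\ge2$.

\section{Preliminaries}

Let $V_1\oplus\dots\oplus V_s$ be the stratification of the Lie algebra of $\G$, and let $X_1,\dots,X_q$ be an adapted basis of left-invariant vector fields, with $X_i\in V_{d_i}$ and $d_1\le\dots\le d_q$. Exponential coordinates identify $\G$ with $\R^q$. The dilations are $\delta_r x=(r^{d_1}x_1,\dots,r^{d_q}x_q)$, and $Q=\sum_i d_i$. Lebesgue measure $\LL^q$ is a bi-invariant Haar measure. The fields $X_i$ are divergence free, have polynomial coefficients, and agree with $\partial_i$ at the origin. We refer to \cite{FS} for this background.

We denote by $d$ the Carnot--Carath\'eodory distance, by $B(x,r)$ its closed balls, and we put $\|x\|=d(0,x)$. Then $\|x\|$ is comparable to $\max_i|x_i|^{1/d_i}$ and $\LL^q(B(x,r))=cr^Q$. In particular, a ball of radius $R\ge r$ contains at most $C(R/r)^Q$ points of an $r$-separated set. On bounded sets,
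\begin{equation}\label{eq:compare}
C^{-1}|x-x'|\le|x^{-1}x'|\le C|x-x'|\qquad\text{and}\qquad d(x,x')\le C|x-x'|^{1/s}.
\end{equation}
We always write $\beta=\ell+\alpha$ and $\pi(x)=(x_1,\dots,x_k)$. Since $k\le m$, the map $\pi\colon\G\to\R^k$ is a homomorphism. The letters $C,c$ denote positive constants that may change between occurrences.

\begin{defn}\label{def:surface}
Let $\Omega\subset\G$ be open. A continuous map $f\colon\Omega\to\R^k$ belongs to $C^{\ell}_\rH=C^{\ell,0}_\rH$ if its horizontal derivatives $X_{i_1}\cdots X_{i_j}f$, with $j\le\ell$ and $i_1,\dots,i_j\le m$, exist and are continuous. For $0<\alpha\le1$, it belongs to $C^{\ell,\alpha}_\rH$ if moreover those of order $\ell$ are locally $\alpha$-H\"older continuous with respect to $d$.

A \emph{$C^{\ell,\alpha}_\rH$ co-horizontal surface of codimension $k$} is a set that, near each of its points, is the zero set of such a map whose horizontal differential $\nabla_\rH f=(X_1f,\dots,X_mf)$ has rank $k$. For $k=1$ we call it a \emph{hypersurface}.
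\end{defn}

For $\ell=1$ these are the surfaces of \cite{MM}. The derivatives may equivalently be taken in the sense of distributions. By group mollification, the chain rule with smooth outer functions and integration by parts are valid for $C^1_\rH$ maps.

For $f\in C^\ell_\rH$, let $P_x$ be its left Taylor polynomial of homogeneous degree $\ell$ at $x$. Its coefficients are fixed linear combinations of the horizontal derivatives of $f$ at $x$ of order at most $\ell$. Its part of homogeneous degree at most one is $f(x)+\sum_{i\le m}X_if(x)z_i$.

\begin{theorem}[Stratified Taylor inequality, {\cite[Theorem~1.42]{FS}}]\label{thm:taylor}
There is $C=C(\G,\ell)$ such that, for $f\in C^\ell_\rH(\G)$ and $x,z\in\G$,
\[
|f(xz)-P_x(z)|\le C\|z\|^\ell\sup\big|X_{i_1}\cdots X_{i_\ell}f(xw)-X_{i_1}\cdots X_{i_\ell}f(x)\big|,
\]
where the supremum is over $\|w\|\le C\|z\|$ and $i_1,\dots,i_\ell\le m$.
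\end{theorem}

\begin{theorem}[Lov\'asz local lemma, {\cite[Corollary~5.1.2]{AS}}]\label{thm:LLL}
Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that each event has probability at most $p_0$ and shares variables with at most $N_0$ other events. If $\mathrm e\,p_0(N_0+1)\le1$, then with positive probability none of them occurs.
\end{theorem}

We use two standard facts about a nonzero finite measure $\mu$ supported on a compact set $K\subset\R^q$, see \cite[Chapter~8]{Mat}. If its energy
\[
\mathcal E_\tau(\mu)=\iint|x-x'|^{-\tau}\,d\mu(x)\,d\mu(x')
\]
is finite, then $\dimE K\ge\tau$. If Euclidean balls of radius $r\le1$ have measure at most $Cr^\tau$, then $\HH^\tau(K)>0$. The second fact is the mass distribution principle.

Finally, we evaluate \eqref{eq:D}. Set $\kappa=q-D(k,\beta)$, and introduce the weights
\begin{equation}\label{eq:weights}
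w_i=1\quad\text{for }i\le k,\qquad w_i=d_i/\beta\quad\text{for }k<i\le q.
\end{equation}

\begin{lemma}\label{lem:kappa}
The number $\kappa$ is given as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k\beta<\sum_{j>\beta}jn_j$, let $l$ be the largest integer with $k\beta<\sum_{j\ge l}jn_j$. Then
\[
\kappa=\sum_{j>l}n_j+\frac1l\Big(k\beta-\sum_{j>l}jn_j\Big).
\]
\item Otherwise, $\kappa=k-\sum_{j>\beta}(j/\beta-1)\,n_j$.
\end{enumerate}
In both cases there is $\theta\in[0,1]^q$ with $\sum_i\theta_i=\kappa$ and $\sum_i\theta_iw_i=k$. If $\beta\ge s$, then $\kappa=k$. If $\beta<s$, then $k-\kappa\ge1-\beta/s$, with strict inequality for $k\ge2$.
\end{lemma}

\begin{proof}
In the variable $u=1/\lambda\in(0,1/\beta]$ we maximize $k\beta u-\sum_jn_j(ju-1)_+$. This function is concave and piecewise affine, with slope $k\beta-\sum_{j>1/u}jn_j$. Hence the maximum is attained at $\lambda=l\in(\beta,s]$ in case (a), and at $\lambda=\beta$ in case (b). The formulas follow.

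In case (a), take $\theta_i=1$ if $d_i>l$, and $\theta_i=(k\beta-\sum_{j>l}jn_j)/(ln_l)$ if $d_i=l$. In case (b), take $\theta_i=1$ if $d_i>\beta$, and $\theta_i=1-(k\beta)^{-1}\sum_{j>\beta}jn_j$ if $i\le k$. The remaining entries are zero.

If $\beta<s$, the maximizer $\lambda$ lies in $[\beta,s]$. Keeping only the last layer in \eqref{eq:D} gives
\[
k-\kappa\ge k\Big(1-\frac\beta\lambda\Big)+\frac s\lambda-1=(k-1)\Big(1-\frac\beta\lambda\Big)+\frac{s-\beta}\lambda\ge1-\frac\beta s,
\]
and the last inequality is strict unless $\lambda=s$ and $k=1$.
\end{proof}

Formula \eqref{eq:top} is case (a) with $l=s$.

\section{Surfaces of maximal dimension}\label{sec:lower}

In this section we prove the existence part of Theorem~\ref{thm:dim}. The series introduced here will be used again in Section~\ref{sec:critical}.

For each integer $n\ge0$, let $r_n=2^{-n}$ and let $\Lambda_n$ be a maximal $r_n$-separated subset of $(\G,d)$. Fix a smooth $\chi\colon\G\to[0,1]$ that equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$. For an index $\iota=(n,p)$ with $p\in\Lambda_n$, put
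\[
r_\iota=r_n\qquad\text{and}\qquad\chi_\iota(x)=\chi\big(\delta_{2^n}(p^{-1}x)\big).
\]
These bumps separate points. Given $x\in\G$ and $0<\rho\le1$, there is an index $\iota$ with
\begin{equation}\label{eq:separate}
r_\iota\ge\rho/8,\qquad\chi_\iota(x)=1,\qquad\chi_\iota(x')=0\ \text{ whenever }d(x,x')\ge\rho.
\end{equation}
It suffices to choose $\rho/8<r_n\le\rho/4$ and $p\in\Lambda_n\cap B(x,r_n)$.

To a family $\xi=(\xi_\iota)$ of vectors in $\R^k$ with $\|\xi\|_\infty=\sup_\iota|\xi_\iota|<\infty$ we associate
\begin{equation}\label{eq:series}
g_\xi=\sum_{n\ge0}r_n^\beta u_n,\qquad u_n=\sum_{p\in\Lambda_n}\xi_{n,p}\,\chi_{n,p}.
\end{equation}
The supports of the bumps of one level have bounded overlap. By left invariance and homogeneity, for $j\ge0$ and $i_1,\dots,i_j\le q$,
\begin{equation}\label{eq:derivatives}
|X_{i_1}\cdots X_{i_j}u_n|\le C_j\,r_n^{-(d_{i_1}+\dots+d_{i_j})}\sup_p|\xi_{n,p}|.
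\end{equation}

\begin{lemma}\label{lem:regular}
Assume either that $|\xi_{n,p}|\le(n+1)^{-2}$ for all $n,p$, or that $0<\alpha<1$ and $\|\xi\|_\infty\le1$. Then $g_\xi\in C^{\ell,\alpha}_\rH(\G,\R^k)$ and $|\nabla_\rH g_\xi|\le C_0$, with $C_0$ independent of $\xi$.
\end{lemma}

\begin{proof}
Let $a_n=\sup_p|\xi_{n,p}|$. Under either assumption $\sum_na_nr_n^\alpha\le C$. By \eqref{eq:derivatives}, the series and its horizontal derivatives up to order $\ell$ converge uniformly, with uniform bounds. A derivative of order $\ell$ varies between two points at distance $\rho$ by at most
\[
C\sum_na_nr_n^\alpha\min\{1,\rho/r_n\}.
\]
Under the first assumption, we bound the $n$-th term by $a_n\rho^\alpha$. Under the second, we split the sum at $r_n=\rho$ into two geometric series. Both ways give $C\rho^\alpha$.
\end{proof}

From now on $L=C_0+k+1$. We fix a smooth probability density supported in the closed unit ball of $\R^k$. All the random vectors $\zeta_\iota$ and $\zeta'_1,\dots,\zeta'_k$ below are independent, take values in that ball, and have this density.

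\begin{prop}\label{prop:lower}
There are $F\in C^{\ell,\alpha}_\rH(\G,\R^k)$, with $\nabla_\rH F$ of rank $k$ everywhere, and $y\in\R^k$ such that $\dimE F^{-1}(y)\ge D(k,\beta)$.
\end{prop}

\begin{proof}
Write $D=D(k,\beta)$. Take $\xi_{n,p}=(n+1)^{-2}\zeta_{n,p}$ and define the random map
\[
F(x)=L\pi(x)+\sum_{i=1}^kx_i\zeta_i'+g_\xi(x).
\]
By Lemma~\ref{lem:regular} and the choice of $L$, every realization has the required regularity and rank.

\emph{Step 1: increments.} Let $x\ne x'$ belong to $B=B(0,1/2)$, and let $z=x^{-1}x'$. In $F(x')-F(x)$, the vector $\zeta_i'$ has coefficient $z_i$. By \eqref{eq:separate} with $\rho=\|z\|$, some $\zeta_\iota$ has a coefficient of modulus at least $c\|z\|^\beta\log^{-2}(2/\|z\|)$. Among these $k+1$ vectors select the one with the largest coefficient in modulus, and condition on all other random vectors. Putting $R(z)=|\pi(z)|+\|z\|^\beta$ and absorbing the logarithm, we obtain for every $k'>k$ and $t>0$
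\begin{equation}\label{eq:smallball}
\PP\big(|F(x')-F(x)|\le t\big)\le C_{k'}\,t^kR(z)^{-k'}.
\end{equation}

\emph{Step 2: energy.} Let $0\le\tau<D=q-\kappa$, and take $\theta$ from Lemma~\ref{lem:kappa}. Since $q>k$, there is $c_*<1$ with $c_*\sum_iw_i>k$. For small $\eps>0$, the numbers $\theta_i'=(1-\eps)\theta_i+\eps c_*$ satisfy
\[
0<\theta_i'<1,\qquad k':=\sum_i\theta_i'w_i>k,\qquad q-\sum_i\theta_i'>\tau.
\]
By \eqref{eq:weights} we have $|z_i|\le CR(z)^{w_i}$, so $R(z)^{-k'}\le C\prod_i|z_i|^{-\theta_i'}$. Consequently
\[
\int_{\{|z|\le r\}}R(z)^{-k'}\,dz\le Cr^{\,q-\sum_i\theta_i'}.
\]
Summing over dyadic Euclidean annuli shows that $|z|^{-\tau}R(z)^{-k'}$ is integrable on $B(0,1)$. Define
\[
J_\tau(t)=t^{-k}\int_B\int_B\mathbf 1_{\{|F(x)-F(x')|\le2t\}}\,|x-x'|^{-\tau}\,dx\,dx'.
\]
Then \eqref{eq:compare} and \eqref{eq:smallball} give $\sup_{t>0}\E J_\tau(t)<\infty$. By Fatou's lemma, we can fix a realization of $F$ for which
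\begin{equation}\label{eq:J}
\liminf_{n\to\infty}J_\tau(1/n)<\infty\qquad\text{for all rational }\tau\in[0,D).
\end{equation}

\emph{Step 3: slicing.} For $y\in\R^k$, let $\mu_{y,t}$ be the restriction of $\LL^q$ to $B\cap\{|F-y|\le t\}$, divided by the volume of a ball of radius $t$ in $\R^k$. Fubini's theorem gives
\begin{equation}\label{eq:slices}
\int_{\R^k}\mathcal E_\tau(\mu_{y,t})\,dy\le CJ_\tau(t).
\end{equation}
The functions $y\mapsto\mu_{y,t}(B)$ are mollifications of $F_\#(\LL^q|_B)$. The case $\tau=0$ of \eqref{eq:J} and \eqref{eq:slices} bounds them in $L^2$ along a sequence $t\to0$. Hence $F_\#(\LL^q|_B)$ is absolutely continuous.

For $\varphi\in C(B)$, the number $\int\varphi\,d\mu_{y,t}$ is therefore the average of the density of $F_\#(\varphi\LL^q|_B)$ on the ball of center $y$ and radius $t$. Apply Lebesgue's differentiation theorem to a countable dense set of functions $\varphi$ that includes $1$. It follows that, for almost every $y$, the measures $\mu_{y,t}$ converge weakly as $t\to0$ to a measure $\mu_y$ on $B\cap F^{-1}(y)$, and that $\int\mu_y(B)\,dy=\LL^q(B)>0$.

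Energy is lower semicontinuous under weak convergence. Thus \eqref{eq:J}, \eqref{eq:slices} and Fatou's lemma give $\int\mathcal E_\tau(\mu_y)\,dy<\infty$ for all rational $\tau\in[0,D)$. We can choose $y$ such that $\mu_y\ne0$ and all these energies are finite. Then $\dimE F^{-1}(y)\ge D$.
\end{proof}

\section{Upper bounds for dimension and measure}\label{sec:upper}

The statements of this section are local. After permuting $X_1,\dots,X_m$ and shrinking $\Omega$, we may assume that the defining map $f\colon\Omega\to\R^k$ satisfies
\begin{equation}\label{eq:M}
M(x)=\big(X_if_j(x)\big)_{i,j\le k}\quad\text{is invertible for every }x\in\Omega.
\end{equation}
For the rest of the paper, $\phi\colon\R^k\to[0,1]$ is a smooth, radial, radially nonincreasing function with $\phi(y)=1$ for $|y|\le1$ and $\phi(y)=0$ for $|y|\ge2$.

We first bound the volume of the set where $f$ is small. The fields $X_1,\dots,X_k$ need not be tangent to a foliation, so we integrate by parts, as one does to estimate densities in Malliavin calculus.

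\begin{lemma}\label{lem:volume}
Let $f\in C^1_\rH(\Omega,\R^k)$ satisfy \eqref{eq:M}, and let $K\subset\Omega$ be compact. Then, for every $a<k$,
\begin{equation}\label{eq:volume}
v_K(r):=\LL^q\big(K\cap\{|f|\le r\}\big)=O(r^a)\qquad\text{as }r\to0.
\end{equation}
If $k=1$, or if $\nabla_\rH f$ is locally H\"older continuous, one can take $a=k$.
\end{lemma}

\begin{proof}
Choose a smooth $\eta\colon\Omega\to[0,1]$ with compact support $K'$ and with $\eta=1$ on $K$. The function $V(r)=\int\eta\,\phi(f/r)\,dx$ is nondecreasing, and $v_K(r)\le V(r)\le v_{K'}(2r)$. Setting $\Phi(y)=\phi(y)y$, we have
\[
-r^{k+1}\big(r^{-k}V(r)\big)'=kV(r)-rV'(r)=\int\eta\,(\operatorname{div}\Phi)(f/r)\,dx.
\]
Let $A$ be a smooth field of $k\times k$ matrices near $K'$. The chain rule gives
\[
r\sum_{i,j\le k}A_{ji}\,X_i\big[\Phi_j(f/r)\big]=\sum_{j,h\le k}(AM)_{jh}\,(\partial_h\Phi_j)(f/r).
\]
We multiply by $\eta$, integrate, and move $X_i$ onto $\eta A_{ji}$. Since $|\nabla\Phi(y)|\le C\phi(y/2)$, comparison of the two identities yields
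\begin{equation}\label{eq:monotone}
r^{k+1}\big|\big(r^{-k}V(r)\big)'\big|\le C\|AM-I\|_{C^0(K')}V(2r)+Cr\|A\|_{C^1(K')}\,v_{K'}(2r),
\end{equation}
with $C$ independent of $A$ and $r$.

Call $a\ge0$ admissible if \eqref{eq:volume} holds for every compact $K\subset\Omega$. The exponent $0$ is admissible. Suppose that $a$ is admissible, and let $0\le b<k$ with $b\le a+1$. Given $\eps>0$, choose $A$ with $\|AM-I\|_{C^0(K')}\le\eps$. Integrating \eqref{eq:monotone} over $[r,2r]$, we get for $r\le1$
\[
V(r)\le2^{-k}V(2r)+C\eps V(4r)+C_\eps r^b.
\]
Fix $\eps$ so that $c_*:=2^{b-k}+C\eps4^b<1$. The numbers $U_n=2^{nb}V(2^{-n})$ then satisfy $U_n\le c_*\max\{U_{n-1},U_{n-2}\}+C_\eps$, so they are bounded. Hence $b$ is admissible. After finitely many steps we reach any $a<k$.

If $\nabla_\rH f$ is locally H\"older continuous, then by \eqref{eq:compare} the field $M^{-1}$ is locally Euclidean $\vartheta$-H\"older for some $0<\vartheta<1$. For each small $r$, use in \eqref{eq:monotone} its Euclidean mollification $A$ at scale $r$. Then $\|AM-I\|_{C^0(K')}\le Cr^\vartheta$ and $\|A\|_{C^1(K')}\le Cr^{\vartheta-1}$. As $k-\vartheta/2$ is admissible, we obtain $|(r^{-k}V(r))'|\le Cr^{\vartheta/2-1}$. This is integrable at $0$, so $V(r)=O(r^k)$.

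If $k=1$, let $\Psi$ be a bounded primitive of $\phi$. The function $\tilde\eta=\eta\operatorname{sgn}(X_1f)$ is smooth, and
\[
cV(r)\le\int\tilde\eta\,X_1f\,\phi(f/r)\,dx=-r\int X_1\tilde\eta\;\Psi(f/r)\,dx\le Cr.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim} and of Theorem~\ref{thm:measure}\,\textup{(i), (ii)}]
By Proposition~\ref{prop:lower}, only the upper bounds remain. It suffices to consider a compact set $E\subset f^{-1}(0)$, where $f\in C^{\ell,\alpha}_\rH(\Omega,\R^k)$ satisfies \eqref{eq:M}. Let $\lambda\ge\beta$ attain the maximum in \eqref{eq:D}, and let $a\le k$ be an exponent allowed by Lemma~\ref{lem:volume}.

Put $\omega=1$ if $\alpha>0$, and let $\omega\in(0,1]$ be arbitrary if $\alpha=0$. Below, $r$ is small in terms of $\omega$, and the constants depend on neither $r$ nor $\omega$. Theorem~\ref{thm:taylor}, applied after multiplying $f$ by a cutoff, gives
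\begin{equation}\label{eq:remainder}
|f(xz)-P_x(z)|\le C\omega r^\beta\qquad\text{for }x\in E,\ \|z\|\le r.
\end{equation}

Take a maximal $r$-separated subset of $(E,d)$. The balls of radius $r/3$ around its points are disjoint, and they lie in $K\cap\{|f|\le Cr\}$ for a fixed compact $K\subset\Omega$. By Lemma~\ref{lem:volume}, $E$ is covered by at most $Cr^{a-Q}$ balls $B(x,r)$ with $x\in E$.

Fix one of them and set $\eps=\omega r^\lambda\le\omega r^\beta$. Suppose that $xz$ is within Euclidean distance $\eps$ of $E\cap B(x,r)$. Then $|z-z_0|\le C\eps$ for some $z_0$ with $\|z_0\|\le r$ and $f(xz_0)=0$. The coefficients of $P_x$ are bounded uniformly for $x\in E$, so \eqref{eq:remainder} implies
\begin{equation}\label{eq:box}
|z_i|\le Cr^{\min\{d_i,\lambda\}}\quad(1\le i\le q),\qquad|P_x(z)|\le C\omega r^\beta.
\end{equation}
The Jacobian matrix of $P_x$ with respect to $z_1,\dots,z_k$ is the transpose of $M(x)$ at the origin, and it varies by $O(r)$ on the box in \eqref{eq:box}. Hence, for fixed $z_{k+1},\dots,z_q$, the points $(z_1,\dots,z_k)$ satisfying \eqref{eq:box} form a set of diameter at most $C\omega r^\beta$. By Fubini's theorem, the set \eqref{eq:box} has volume at most
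\[
C(\omega r^\beta)^k\prod_{i>k}r^{\min\{d_i,\lambda\}}=C\omega^kr^{\,k\beta+Q-k-\sum_i(d_i-\lambda)_+}=C\omega^kr^{\,\lambda\kappa+Q-k}.
\]
Left translations preserve volume. Summing over the balls, we find that the Euclidean $\eps$-neighborhood of $E$ has volume at most $C\omega^{k-\kappa}\eps^\kappa r^{a-k}$. Thus, with $D=q-\kappa$, the set $E$ can be covered by at most
\[
C\omega^{k-\kappa}\,r^{a-k}\,\eps^{-D}
\]
Euclidean balls of radius $\eps$.

Taking $\omega=1$ gives $\dimE E\le D+(k-a)/\lambda$, and we let $a\to k$. If $\beta>1$ or $k=1$, we may take $a=k$, and we obtain $\HH^D(E)\le C\omega^{k-\kappa}<\infty$. If also $\alpha=0$ and $\beta<s$, then $k>\kappa$ by Lemma~\ref{lem:kappa}, and letting $\omega\to0$ gives $\HH^D(E)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rect}]
If $\beta<s$, then $D(k,\beta)>q-k$ by Lemma~\ref{lem:kappa}, so the surface of Proposition~\ref{prop:lower} is not $(q-k)$-rectifiable.

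Let $\beta\ge s$. The distributional horizontal derivatives of a defining map $f$ up to order $s$ are locally bounded. Each $X_i$, $i\le q$, is a linear combination of commutators of length $d_i\le s$ of horizontal fields. Hence all $X_if$ are locally bounded, and $f$ is locally Euclidean Lipschitz. By a left translation, which is a smooth diffeomorphism, move the point under consideration to $0$. For $i\le k$ we then have $\partial_if=X_if+O(|x|)$ almost everywhere. Undoing the translation and using the continuity of $X_if$, we see that near a point $x_0$ of the surface the derivatives of $f$ along the constant vectors $X_1(x_0),\dots,X_k(x_0)$ are, almost everywhere, uniformly close to the rows of $M(x_0)$. Choose linear coordinates $(x',x'')\in\R^k\times\R^{q-k}$ whose first $k$ axes are given by these vectors. Near $x_0$, the map
\[
x'\mapsto x'-\big(M(x_0)^{\mathsf T}\big)^{-1}f(x',x'')
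\]
is a uniform contraction, and it is Lipschitz in the parameter $x''$. Its fixed points describe $f^{-1}(0)$ near $x_0$ as a Lipschitz graph.
\end{proof}

\begin{remark}\label{rem:corner}
In the borderline class $C^{s-1,1}_\rH$, the graph need not be $C^1$. The function $u(x)=\big(\sum_ix_i^{2s!/d_i}\big)^{s/(2s!)}$ is homogeneous of degree $s$ and smooth away from $0$. So $u\in C^{s-1,1}_\rH$ and $\nabla_\rH u(0)=0$. Near $0$, the hypersurface $\{x_1=u(x)\}$ is a Lipschitz graph $x_1=\varphi(x_2,\dots,x_q)$ by the preceding proof. Since $u(x_1,0,\dots,0,x_q)=|x_q|+O(|x_1|^s)$, we have $\varphi(0,\dots,0,x_q)=|x_q|+O(|x_q|^s)$, and the graph has a corner.
\end{remark}

\section{Level sets with positive critical measure}\label{sec:critical}

In this section we prove Theorem~\ref{thm:measure}\,(iii). We assume that
\[
0<\alpha<1,\qquad\beta<s,\qquad\sigma:=sn_s-k\beta>0,
\]
so that $\beta>1$ and $D=q-k\beta/s$. Unless indicated, constants depend only on $\G$, $k$, $\beta$ and the auxiliary functions fixed above.

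We look for coefficients in \eqref{eq:series} such that the values of $g_\xi$ are evenly distributed on every small cube parallel to the last layer. We first show that it is enough to control the distribution at a sparse sequence of relative resolutions. We then achieve this control one resolution at a time.

\subsection{Distribution of values along the last layer}

The subgroup $\exp V_s\cong\R^{n_s}$ is central, and $xh=x+h$ for $x\in\G$ and $h\in\exp V_s$. On this subgroup $\|h\|$ is comparable to $|h|^{1/s}$. For $j\ge0$, consider the cube $I_j=[0,r_j^s)^{n_s}\subset\exp V_s$, of volume $r_j^{sn_s}$, and the increments
\[
\Delta_\xi(x,h)=g_\xi(xh)-g_\xi(x).
\]

\begin{lemma}\label{lem:increments}
Let $c_0=\min\{1,s-\beta\}$. For $x,x'\in\G$ and $h\in I_j$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\Delta_\xi(x,h)|\le C_1\|\xi\|_\infty r_j^\beta$.
\item $|\Delta_\xi(x,h)-\Delta_\xi(x',h)|\le C\|\xi\|_\infty r_j^{\beta-1}d(x,x')$.
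\item If $\xi_{n,p}=0$ whenever $|n-j|\le T$, then $|\Delta_\xi(x,h)|\le C\|\xi\|_\infty2^{-c_0T}r_j^\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:derivatives}, level $n$ contributes to $|\Delta_\xi(x,h)|$ at most
\[
C\|\xi\|_\infty\,r_n^\beta\min\{1,(r_j/r_n)^s\}.
\]
Since $h$ is central, translation by $h$ commutes with the fields $X_i$. So \eqref{eq:derivatives} bounds the contribution to the horizontal gradient of $\Delta_\xi(\cdot,h)$ by the same quantity divided by $r_n$. As $1<\beta<s$, both bounds decay geometrically on either side of $n=j$. Summing over $n$ gives the three claims.
\end{proof}

Set $\phi_n(y)=r_n^{-k\beta}\phi(r_n^{-\beta}y)$ and $\psi_n=\phi_{n+1}-\phi_n$. Then
\begin{equation}\label{eq:psi}
\int\psi_n=0,\quad\int|\psi_n|\le C,\quad\operatorname{supp}\psi_n\subset\{|y|\le2r_n^\beta\},\quad|\nabla\psi_n|\le Cr_n^{-(k+1)\beta}.
\end{equation}
For integers $j,t\ge0$, and for $x\in\G$ and $v\in\R^k$, define
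\begin{align*}
Y_t(\xi;j,x,v)&=r_j^{-\sigma}\int_{I_j}\phi_{j+t}\big(\Delta_\xi(x,h)-v\big)\,dh,\\
Z_t(\xi;j,x,v)&=r_j^{-\sigma}\int_{I_j}\psi_{j+t}\big(\Delta_\xi(x,h)-v\big)\,dh.
\end{align*}
Thus $Y_t$ is a normalized density of the values of $\Delta_\xi(x,\cdot)$ on $I_j$, seen at relative resolution $2^{-\beta t}$. Let $\sY_t(\xi)$ and $\sZ_t(\xi)$ be the suprema of $Y_t$ and $|Z_t|$ over all $j,x,v$. Directly from the definitions,
\begin{equation}\label{eq:trivial}
\sY_t(\xi)\le2^{k\beta t}\qquad\text{and}\qquad\sY_{t+1}(\xi)\le\sY_t(\xi)+\sZ_t(\xi).
\end{equation}
If the argument of $\psi_{j+t}$ is changed by at most $\vartheta r_j^\beta$ at every $h\in I_j$, then by \eqref{eq:psi}
\begin{equation}\label{eq:change}
Z_t\ \text{ changes by at most }\ C2^{(k+1)\beta t}\vartheta.
\end{equation}
In particular, by Lemma~\ref{lem:increments}\,(a) and the linearity of $\xi\mapsto\Delta_\xi$,
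\begin{equation}\label{eq:stable}
|\sZ_t(\xi)-\sZ_t(\xi')|\le C2^{(k+1)\beta t}\|\xi-\xi'\|_\infty.
\end{equation}

The next lemma transfers a bound at one resolution to all finer ones.

\begin{lemma}\label{lem:propagate}
If $\|\xi\|_\infty\le1$ and $0\le\tau\le t$ are integers, then $\sZ_t(\xi)\le C\,\sZ_\tau(\xi)\,\sY_{t-\tau}(\xi)$.
\end{lemma}

\begin{proof}
Fix $j,x,v$, put $i=j+t-\tau$, and partition $I_j$ into cubes $h_\nu+I_i$. Since $\Delta_\xi(x,h_\nu+h)=\Delta_\xi(x,h_\nu)+\Delta_\xi(xh_\nu,h)$, we have
\[
Z_t(\xi;j,x,v)=(r_i/r_j)^\sigma\sum_\nu Z_\tau\big(\xi;i,xh_\nu,v-\Delta_\xi(x,h_\nu)\big).
\]
Each term of the sum has modulus at most $\sZ_\tau(\xi)$. Let $\mathcal N$ be the number of nonzero terms. For such a term, \eqref{eq:psi} and Lemma~\ref{lem:increments}\,(a) show that $\Delta_\xi(x,\cdot)$ maps the whole cube $h_\nu+I_i$ into the ball of center $v$ and radius $(2+2C_1)r_i^\beta$. Cover this ball by at most $C$ balls of radius $r_i^\beta$, with centers $v_b$. Then
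\[
\mathcal N(r_i/r_j)^\sigma=r_j^{-\sigma}\,\mathcal Nr_i^{sn_s}\,r_i^{-k\beta}\le\sum_bY_{t-\tau}(\xi;j,x,v_b)\le C\,\sY_{t-\tau}(\xi).\qedhere
\]
\end{proof}

\subsection{Random perturbations}

Let $\zeta=(\zeta_\iota)$ be the random family of Section~\ref{sec:lower}.

\begin{lemma}\label{lem:moments}
There is $\gamma>0$ such that, for every even $N\ge2$, every bounded deterministic family $\xi$, every $0<\eps\le1$ and all $t,j,x,v$,
\[
\E\,Z_t(\xi+\eps\zeta;j,x,v)^N\le C_N\big(\eps^{-k-1}\,2^{-(k+3)\gamma t}\big)^N.
\]
\end{lemma}

\begin{proof}
For $h_1,\dots,h_N\in I_j$, put $G_a=\Delta_{\xi+\eps\zeta}(x,h_a)-v$. The expectation equals
\begin{equation}\label{eq:expand}
r_j^{-\sigma N}\int_{I_j^N}W\,dh_1\cdots dh_N,\qquad W=\E\prod_{a=1}^N\psi_{j+t}(G_a).
\end{equation}
Set $h_0=0$. We may assume that $h_0,\dots,h_N$ are distinct. Then
\[
\varrho(a,b)=\min\{1,\,d(xh_a,xh_b)/r_j\}=\min\{1,\,\|h_a-h_b\|/r_j\}
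\]
is a metric on $\{0,\dots,N\}$. For $1\le a\le N$ define
\[
\rho_a=\min_{0\le b<a}\varrho(a,b),\qquad\rho_a^*=\min_{0\le b\le N,\ b\ne a}\varrho(a,b).
\]
We bound $W$ in two ways.

First, use \eqref{eq:separate} to find $\iota_a$ with $r_{\iota_a}\ge\rho_ar_j/8$, whose bump equals $1$ at $xh_a$ and vanishes at $xh_0,\dots,xh_{a-1}$. The vector $\zeta_{\iota_a}$ occurs in $G_a$ with coefficient $\eps r_{\iota_a}^\beta$, and it does not occur in $G_1,\dots,G_{a-1}$. Conditionally on all other random vectors, the expectation of $|\psi_{j+t}(G_a)|$ is thus at most $C(\eps r_{\iota_a}^\beta)^{-k}$. Applying this for $a=N,N-1,\dots,1$ in turn gives
\begin{equation}\label{eq:first}
|W|\le\prod_{a=1}^NC\eps^{-k}r_j^{-k\beta}\rho_a^{-k\beta}.
\end{equation}

Second, choose the indices with $\rho_a^*$ in place of $\rho_a$. Now $\zeta_{\iota_a}$ occurs in no $G_b$ with $b\ne a$. Conditionally on the vectors other than $\zeta_{\iota_1},\dots,\zeta_{\iota_N}$, the $G_a$ are independent, and their densities have Lipschitz constants at most $C(\eps r_{\iota_a}^\beta)^{-k-1}$. By the first three properties in \eqref{eq:psi}, the conditional mean of $\psi_{j+t}(G_a)$ is bounded in modulus by $Cr_{j+t}^\beta$ times this constant. Therefore
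\begin{equation}\label{eq:second}
|W|\le\prod_{a=1}^NC\eps^{-k-1}2^{-\beta t}r_j^{-k\beta}(\rho_a^*)^{-(k+1)\beta}.
\end{equation}

To compare the two products, we claim that for every $u>0$
\begin{equation}\label{eq:count}
\#\{a:\rho_a^*<u\}\le2\,\#\{a:\rho_a<2u\}.
\end{equation}
Indeed, if $\rho_a^*<u$ and $\rho_a\ge2u$, there is $b(a)>a$ with $\varrho(a,b(a))<u$, and so $\rho_{b(a)}<u$. The map $a\mapsto b(a)$ is injective on these indices, because $a<a'$ and $b(a)=b(a')$ would force $\rho_{a'}<2u$. This proves \eqref{eq:count}. Integrating it against $du/u$ over $(0,1)$ gives $\sum_a\log(1/\rho_a^*)\le2\sum_a\log(2/\rho_a)$, that is,
\[
\prod_a(\rho_a^*)^{-1}\le4^N\prod_a\rho_a^{-2}.
\]

Since $k\beta<sn_s$, we can fix $\eta\in(0,1)$, independent of $N$, such that
\[
\beta_*:=(1-\eta)k\beta+2\eta(k+1)\beta<sn_s.
\]
The geometric mean of \eqref{eq:first} and \eqref{eq:second}, with weights $1-\eta$ and $\eta$, now gives
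\[
|W|\le\big(C\eps^{-k-1}2^{-\eta\beta t}r_j^{-k\beta}\big)^N\prod_{a=1}^N\rho_a^{-\beta_*}.
\]
The number $\rho_a$ depends only on $h_1,\dots,h_a$. As $\beta_*/s<n_s$, we have
\[
\int_{I_j}\rho_a^{-\beta_*}\,dh_a\le\sum_{b<a}\int_{I_j}\varrho(a,b)^{-\beta_*}\,dh_a\le CNr_j^{sn_s}
\]
uniformly in $h_1,\dots,h_{a-1}$. We integrate in \eqref{eq:expand} in the order $h_N,\dots,h_1$. The powers of $r_j$ cancel, and the lemma follows with $\gamma=\eta\beta/(k+3)$.
\end{proof}

The local lemma turns this estimate into a bound at all places and scales simultaneously.

\begin{lemma}\label{lem:perturb}
There is $t_*\ge1$ such that, for every integer $t\ge t_*$ and every $\xi$ with $\|\xi\|_\infty\le1$, some $\xi'$ satisfies
\[
\|\xi'-\xi\|_\infty\le2^{-\gamma t}\qquad\text{and}\qquad\sZ_t(\xi')\le2^{-\gamma t}.
\]
\end{lemma}

\begin{proof}
Put $\eps=2^{-\gamma t}$ and $T=L_1t$, where $L_1$ is a fixed integer with $c_0L_1\ge(k+1)\beta+2\gamma$. We shall take $\xi'=\xi+\eps\zeta$ for a suitable value of $\zeta$. Note that $\|\xi+\eps\zeta\|_\infty\le2$. Hence $Z_t(\xi+\eps\zeta;j,x,v)$ vanishes unless $|v|\le(2+2C_1)r_j^\beta$. Let $\Gamma_j$ be a $2^{-T}r_j^\beta$-dense subset of this ball with at most $C2^{kT}$ points.

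Let $\zeta^{(j)}$ be obtained from $\zeta$ by replacing $\zeta_{n,p}$ with $0$ whenever $|n-j|>T$. For $j\ge0$, $x\in\Lambda_{j+T}$ and $v\in\Gamma_j$, consider the event
\[
\mathcal B_{j,x,v}=\big\{|Z_t(\xi+\eps\zeta^{(j)};j,x,v)|>\eps/2\big\}.
\]
We can pass from an arbitrary $Z_t(\xi+\eps\zeta;j,x,v)$, with $v$ in the above ball, to one of these quantities in two steps: move $(x,v)$ to nearest points of $\Lambda_{j+T}$ and $\Gamma_j$, and replace $\zeta$ by $\zeta^{(j)}$. By Lemma~\ref{lem:increments}\,(b), (c) and \eqref{eq:change}, each step changes $Z_t$ by at most
\[
C2^{(k+1)\beta t-c_0T}\le C\eps^2\le\eps/4,
\]
provided that $t$ is large. It follows that $\sZ_t(\xi+\eps\zeta)\le\eps$ if none of the events occurs. It also follows, by Lemma~\ref{lem:moments} and Markov's inequality, that for every even $N$
\begin{equation}\label{eq:probability}
\PP(\mathcal B_{j,x,v})\le\PP\big(|Z_t(\xi+\eps\zeta;j,x,v)|>\eps/4\big)\le C_N(4\eps)^N.
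\end{equation}

The event $\mathcal B_{j,x,v}$ depends only on the finitely many $\zeta_{n,p}$ with $|n-j|\le T$ and $d(x,p)\le C2^Tr_j$. If it shares a variable with $\mathcal B_{j',x',v'}$, then $|j-j'|\le2T$ and $d(x,x')\le C2^{3T}r_j$. For such $j'$, the set $\Lambda_{j'+T}$ is $2^{-3T}r_j$-separated. So the number of these events is at most
\[
C(4T+1)\,2^{(6Q+k)T}\le2^{L_2t}
\]
for large $t$, where $L_2=(6Q+k)L_1+1$. Fix an even $N$ with $\gamma N>L_2$. By \eqref{eq:probability}, there is $t_*$, independent of $\xi$, such that Theorem~\ref{thm:LLL} applies to every finite subfamily of the events when $t\ge t_*$.

Finally, $\zeta$ ranges over a countable product of closed unit balls, which is compact. Each event is open in this product, being defined by a strict inequality for a continuous function of finitely many coordinates. The complements have the finite intersection property, so some $\zeta$ avoids all the events.
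\end{proof}

\subsection{Construction of the surface}

\begin{prop}\label{prop:bounded}
There is $\xi$ with $\|\xi\|_\infty\le1$ and $\sup_t\sY_t(\xi)<\infty$.
\end{prop}

\begin{proof}
Fix an integer $L_3\ge2$ with $\gamma L_3\ge(k+1)\beta+\gamma$. Let $t_\nu=L_3^\nu t_0$, where the integer $t_0\ge t_*$ is so large that $\sum_{\nu\ge0}2^{-\gamma t_\nu}\le1$. Starting from $\xi^{(-1)}=0$, Lemma~\ref{lem:perturb} yields families $\xi^{(\nu)}$ with
\[
\|\xi^{(\nu)}-\xi^{(\nu-1)}\|_\infty\le2^{-\gamma t_\nu}\qquad\text{and}\qquad\sZ_{t_\nu}(\xi^{(\nu)})\le2^{-\gamma t_\nu}.
\]
They all have norm at most $1$, and they converge to a family $\xi$ with $\|\xi-\xi^{(\nu)}\|_\infty\le C2^{-\gamma L_3t_\nu}$. By \eqref{eq:stable} and the choice of $L_3$, we have $\sZ_{t_\nu}(\xi)\le C2^{-\gamma t_\nu}$ for every $\nu$.

Put $\overline\sY_t=\max_{\tau\le t}\sY_\tau(\xi)$, which is finite by \eqref{eq:trivial}. If $t_\nu\le t<t_{\nu+1}$, Lemma~\ref{lem:propagate} with $\tau=t_\nu$ gives $\sZ_t(\xi)\le C2^{-\gamma t/L_3}\,\overline\sY_t$. By \eqref{eq:trivial} again,
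\[
\overline\sY_{t+1}\le\big(1+C2^{-\gamma t/L_3}\big)\,\overline\sY_t\qquad\text{for all }t\ge t_0.
\]
The infinite product of these factors converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}\,\textup{(iii)}]
Take $\xi$ from Proposition~\ref{prop:bounded} and set $F=L\pi+g_\xi$. By Lemma~\ref{lem:regular}, $F$ belongs to $C^{\ell,\alpha}_\rH(\G,\R^k)$ and $\nabla_\rH F$ has rank $k$ everywhere. For $y\in\R^k$ and $n\ge0$, define the measure
\[
\mu_{y,n}(E)=r_n^{-k\beta}\,\LL^q\big(E\cap\{|F-y|\le r_n^\beta\}\big).
\]
Since $\pi$ vanishes on $\exp V_s$, we have $F(x+h)-F(x)=\Delta_\xi(x,h)$. The bound on $\sY_{n-j}(\xi)$ therefore gives, for all $x,y$ and $n\ge j$,
\[
\LL^{n_s}\big\{h\in I_j:|F(x+h)-y|\le r_n^\beta\big\}\le Cr_j^\sigma r_n^{k\beta}.
\]
Integrating over the first $q-n_s$ coordinates, and using $s(q-n_s)+\sigma=sD$, we obtain
\begin{equation}\label{eq:frostman}
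\mu_{y,n}\big(x+[0,r_j^s)^q\big)\le C(r_j^s)^D\qquad\text{for }n\ge j.
\end{equation}

Let $K$ be compact. By \eqref{eq:frostman} with $j=0$, the masses $\mu_{y,n}(K)$ are uniformly bounded. If $\limsup_n\mu_{y,n}(K)>0$, a subsequence of the restrictions $\mu_{y,n}|_K$ converges weakly to a nonzero measure on $K\cap F^{-1}(y)$. By \eqref{eq:frostman}, the limit gives mass at most $Cr^D$ to every open Euclidean ball of radius $r\le1$. The mass distribution principle thus shows that
\begin{equation}\label{eq:criterion}
\limsup_{n\to\infty}\mu_{y,n}(K)>0\quad\Longrightarrow\quad\HH^D\big(K\cap F^{-1}(y)\big)>0.
\end{equation}

For $K=[0,1]^q$, the functions $y\mapsto\mu_{y,n}(K)$ are uniformly bounded, vanish outside a fixed ball, and all have the same positive integral. By the reverse Fatou lemma, the hypothesis of \eqref{eq:criterion} holds for some $y$. The surface $S=F^{-1}(y)\cap(-1,2)^q$ then has $\HH^D(S)>0$. Its measure is finite by part (i), applied to the closed surface $F^{-1}(y)$.

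It remains to treat open subsets when $k=1$. In this case $1\le X_1F\le C$. The map $(w,t)\mapsto w\exp(tX_1)$ is a volume preserving diffeomorphism from $\{w_1=0\}\times\R$ onto $\G$. Let $U$ be an open neighborhood of a point $\bar w\exp(\bar tX_1)\in S$. Choose first $\eps>0$ and then $\eps'>0$ so small that
\[
K=\{w\exp(tX_1):w_1=0,\ |w-\bar w|\le\eps',\ |t-\bar t|\le\eps\}\subset U\cap(-1,2)^q,
\]
and that $F-y$ increases from below $-\eps/2$ to above $\eps/2$ along each of the segments $w=\mathrm{const}$ in $K$. For large $n$, on each segment the inequality $|F-y|\le r_n^\beta$ holds for a $t$-interval of length at least $cr_n^\beta$. Hence $\liminf_n\mu_{y,n}(K)>0$, and \eqref{eq:criterion} gives $\HH^D(S\cap U)>0$.
\end{proof}

\end{document}
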